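\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\half{\tfrac12}
\def\quarter{\tfrac14}
\def\Mbar{\overline{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Polynomial identities of axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which simple axial algebras of Jordan type satisfy a polynomial identity. In characteristic $\ne2,3$, a simple algebra of Jordan type $\eta$ with a nontrivial identity of degree $d$ either has dimension bounded in terms of $d$, or is a Jordan algebra with $\eta=\frac12$. We also give negative answers to Rowen's question whether all Matsuo algebras share an identity, and to the question whether the algebras of Jordan type one half, or at least the non-Matsuo ones, share one. Like Tkachev, we represent monomials by labeled binary trees. Unlike his Peirce polynomial, which may vanish identically, the symbol we attach to them detects every multilinear identity.
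\end{abstract}

\maketitle

\section{Introduction}

A class of nonassociative algebras is traditionally singled out by identities. The theory of axial algebras, which grew out of the study of the Griess algebra, prescribes instead the Peirce decompositions of a set of generators. Let $A$ be a commutative algebra over a field $K$ and let $\eta\in K\setminus\{0,1\}$. A nonzero idempotent $a$ is called an \textit{axis} if
\[
A=Ka\oplus A_a(0)\oplus A_a(\eta),
\]
where $A_a(\lambda)$ is the $\lambda$-eigenspace of $L_a:x\mapsto ax$, and if
\[
A_a(0)A_a(0)\subset A_a(0),\quad A_a(0)A_a(\eta)\subset A_a(\eta),\quad
A_a(\eta)A_a(\eta)\subset Ka\oplus A_a(0).
\]
An algebra generated by axes is said to be of \textit{Jordan type} $\eta$ \cite{HRS}. The basic examples are the Jordan algebras generated by primitive idempotents, for which $\eta=\frac12$, and the Matsuo algebras of $3$-transposition groups, which exist for every $\eta$.

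It is natural to ask whether these fusion laws force any identity. The problem list of Gorshkov and Shpectorov \cite{GS} contains two versions of this question. Problem~4.3, due to Rowen, asks whether all Matsuo algebras satisfy an identity not implied by commutativity. Problem~4.4 asks whether the algebras of Jordan type $\frac12$ satisfy a nontrivial identity in one variable, and whether this is so at least for the non-Matsuo ones.

There are two evident sources of identities. A finite-dimensional algebra satisfies every identity that alternates in sufficiently many variables, and a Jordan algebra satisfies $zz^3=z^2z^2$. Our main result says that for simple algebras there is no third source.

\begin{theorem}\label{th1}
For every $d$ there is a number $N(d)$ with the following property. Let $A$ be a simple algebra of Jordan type $\eta$, of finite or infinite dimension, over a field of characteristic $\ne2,3$. If $A$ satisfies a nontrivial identity of degree $d$, then either
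\begin{itemize}
\item[(i)] $\dim A\le N(d)$, or
\item[(ii)] $\eta=\frac12$ and $A$ is a Jordan algebra.
\end{itemize}
Over an infinite field the same holds for weighted identities.
\end{theorem}

The second result answers Problem~4.3 and both parts of Problem~4.4 in the negative.

\begin{theorem}\label{th2}
Over any field of characteristic $\ne2,3$ there exist
\begin{itemize}
\item[(A)] for every $\eta\ne0,1$, a simple Matsuo algebra of type $\eta$ that satisfies no nontrivial identity;
\item[(B)] a connected algebra of Jordan type $\frac12$ that is not a quotient of a Matsuo algebra and satisfies no nontrivial identity.
\end{itemize}
\end{theorem}

Some comments are in order. Theorem~\ref{th1} is an analogue of Kaplansky's theorem on primitive associative algebras with an identity \cite{Kap}, and the bound $N(d)$ depends neither on the field nor on $\eta$. Connectedness, defined in Section~\ref{sec:prelim}, is required in (B) in order to exclude direct sums, which would make the statement a formal consequence of (A). The algebras in Theorem~\ref{th2} are unions of finite-dimensional Matsuo and connected non-Matsuo algebras respectively, so the answers remain negative if only finite-dimensional algebras are admitted.

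The earlier results known to us concern identities of degree at most four.
\begin{itemize}
\item[1)] De Medts and Rehren \cite{DMR} determined the Matsuo algebras that are Jordan. Gorshkov, Mamontov and Staroletov \cite{GMS} did the same for quotients of Matsuo algebras in characteristic zero. These are the closest predecessors of Theorem~\ref{th1}.
\item[2)] Building on \cite{GSS}, Desmet \cite{Des} proved that an algebra of Jordan type $\frac12$ is Jordan once all $[L_x,L_y]$ are derivations. It is recorded in \cite[Section~4]{GS} that power-associativity has the same effect, and that an identity as in Problem~4.3 would have degree at least four.
\end{itemize}
A different notion of identity, in which some variables are reserved for axes, is studied in \cite{Row}.

Our use of trees resembles that in the paper of Tkachev \cite{Tk}, where the linearization of a monomial is computed as a sum over the labelings of its binary tree. At an idempotent, the first linearization gives the Peirce polynomial of an identity, which restricts the spectrum and always has the root $\frac12$. This already distinguishes $\eta=\frac12$, see Example~\ref{ex:sym}, but it says nothing about the identities whose Peirce polynomial vanishes. We run a tree recursion for the full linearization. The resulting symbol takes values in formal sums of linear subspaces, and it is injective. Together with the classification of $3$-transposition groups \cite{CH}, this settles the Matsuo case. For $\eta=\frac12$ we assume no classification. Instead, a second order linearization along the Peirce $\frac12$-space reduces the problem to Matsuo algebras with the parameters $1$ and $2$.

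\medskip
The plan is the following. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:trees} introduces the symbol. Sections~\ref{sec:fischer} and~\ref{sec:matsuo} deal with Fischer spaces and Matsuo algebras. Section~\ref{sec:cover} describes certain extensions of Hermitian matrix algebras, and Section~\ref{sec:second} treats $\eta=\frac12$. Theorem~\ref{th1} is proved in Section~\ref{sec:proof}, and Theorem~\ref{th2} in Section~\ref{sec:appl}.

\section{Preliminaries and a motivating example}\label{sec:prelim}

Throughout, $\operatorname{char}K\ne2,3$, and algebras are commutative unless stated otherwise. For the standard facts on Jordan and composition algebras we refer to \cite{Jac}, \cite{McC}.

\subsection{Identities}
A \textit{nontrivial identity} of $A$ is a nonzero element of the free commutative nonassociative algebra that vanishes on $A$. A \textit{weighted identity} \cite{Tk} is a relation $\sum_\alpha\phi_\alpha(z)z^\alpha=0$, valid for all $z\in A$, where the $z^\alpha$ are distinct monomials in one variable and the $\phi_\alpha:A\to K$ are polynomial maps. It is nontrivial if some $\phi_\alpha\not\equiv0$, and its degree is the largest degree of the $z^\alpha$.

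We call an algebra \textit{$d$-free} if it has no nontrivial multilinear identity of degree $\le d$. This property is unaffected by field extensions, and an algebra with a $d$-free subquotient is $d$-free.

\begin{proposition}\label{pro:multi}
An algebra with a nontrivial identity of degree $d$ is not $d$-free. If $K$ is infinite, an algebra with a nontrivial weighted identity of degree $d$ is not $d'$-free, where $d'$ depends only on $d$.
\end{proposition}

\begin{proof}
Choose a monomial of degree $d$ in the identity, of degrees $d_1,\dots,d_k$ in its variables. Set the other variables equal to zero and take the $d_i$-th finite difference at $0$, with independent increments, in the $i$-th variable. This kills all other multidegrees and replaces each remaining monomial by its full linearization. Different monomials produce disjoint sets of multilinear monomials. Their multiplicities are orders of automorphism groups of labeled binary trees, hence powers of $2$. So the result is nonzero.

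For the second claim we use a Capelli polynomial. If $z_1,\dots,z_k$ are all monomials in $z$ of degree $\le d$, then
\[
C(z,y)=\sum_{\sigma\in\Sym(k)}\sgn(\sigma)\,L_{z_{\sigma(1)}}\cdots L_{z_{\sigma(k)}}y
\]
is nonzero in the free algebra, and it vanishes whenever the values of the $z_i$ are linearly dependent. Thus $\phi_\alpha(z)C(z,y)=0$ on $A$. Restricting to the lines through a point where $\phi_\alpha\ne0$ gives $C=0$ on $A$.
\end{proof}

\subsection{Axes}
Let $A$ be of Jordan type $\eta$. For an axis $a$, the \textit{Miyamoto involution} $\tau_a$ is the automorphism that negates $A_a(\eta)$ and fixes $Ka\oplus A_a(0)$. By \cite{HSS1}, \cite{HSS2}, the algebra $A$ is spanned by its axes and has a unique symmetric bilinear form such that $(xy,z)=(x,yz)$ and $(a,a)=1$ for every axis $a$. The form is invariant under automorphisms, and the eigenspaces of $L_a$ are mutually orthogonal. Hence
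\begin{equation}\label{product}
ax=\tfrac{\eta}{2}(x-\tau_ax)+(a,x)a .
\end{equation}

Join two axes when $(a,b)\ne0$, and call $A$ \textit{connected} if this graph is connected. It suffices that some spanning set of axes be connected. We recall two facts from the structure theory \cite{KMS}. An ideal containing $x$ contains $(a,x)a$, so every proper ideal of a connected algebra lies in the radical $A^\perp$ of the form. Further, $(a,b)=0$ implies $(\tau_ab,b)=1$ by \eqref{product}, so each $\tau_a$ preserves each component of the graph, and each component spans an ideal. Consequently, $A$ is simple if and only if it is connected and $A^\perp=0$. In general, $A/A^\perp$ is a direct sum of simple algebras.

\begin{example}\label{ex:sym}
The Peirce polynomial of \cite{Tk} is defined by
\[
\varrho(z,q)=1,\qquad \varrho(z^\alpha z^\beta,q)=q\bigl(\varrho(z^\alpha,q)+\varrho(z^\beta,q)\bigr)
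\]
and linearity. If $P(z)=0$ is an identity with constant coefficients and $c$ is an idempotent, then $\varrho(P,L_c)=0$.

Let $\operatorname{char}K=0$ and consider the Matsuo algebra, defined in Section~\ref{sec:matsuo}, whose basis consists of all transpositions $(i\,j)$ of $\mathbb N$. Whenever the denominator is nonzero,
\[
c_k=\frac1{1+\eta(k-2)}\sum_{i<j\le k}(i\,j)
\]
is an idempotent. For $l>l'>k\ge2$, the vector $(1\,l)-(2\,l)-(1\,l')+(2\,l')$ is an eigenvector of $L_{c_k}$ with eigenvalue
\[
\lambda_k=\frac{\eta k}{2+2\eta(k-2)} .
\]
If $\eta=\frac12$, then $\lambda_k=\frac12$ for all $k$. Otherwise the $\lambda_k$ are pairwise distinct, and every identity must have $\varrho(P,q)\equiv0$. The next section provides a tool for excluding such identities too.
\end{example}

\section{Marked binary trees and the full symbol}\label{sec:trees}

Let $p$ be a prime, $V=\F_p^h$ and $\alpha,\beta\in K$. We denote by $B(V;\alpha,\beta)$ the $K$-algebra with basis $f_u$, $u\in V$, and multiplication
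\begin{equation}\label{Bdef}
f_uf_v=\alpha\,\delta_{uv}f_u-\beta f_{-u-v}+\beta f_u+\beta f_v .
\end{equation}
As in \cite{Tk}, a multilinear monomial in $x_1,\dots,x_d$ is identified with a complete rooted binary tree $T$, with unordered children, whose leaves are labeled bijectively by $1,\dots,d$.

\begin{definition}
A \textit{marking} $\mu$ of $T$ makes one of four choices at each internal node: the node is \textit{parallel} (weight $\alpha$), or \textit{series} (weight $-\beta$), or it \textit{selects} one of its two children (weight $\beta$). The product of the weights is denoted by $w(\mu)$. A \textit{flow} on $(T,\mu)$ is an $\F_p$-valued function $\xi$ on the nodes such that, at every node $\nu$ with children $\nu',\nu''$,
\begin{align*}
&\xi(\nu)=\xi(\nu')=\xi(\nu'')&&\text{if $\nu$ is parallel},\\
&\xi(\nu)+\xi(\nu')+\xi(\nu'')=0&&\text{if $\nu$ is series},\\
&\xi(\nu)=\xi(\nu')&&\text{if $\nu$ selects $\nu'$}.
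\end{align*}
The values of flows at the leaves and at the root form a subspace $R(T,\mu)\subset\F_p^d\times\F_p$. The \textit{full symbol} of $T$ is the formal $K$-linear combination of subspaces
\[
\mathfrak S(T)=\sum_\mu w(\mu)\,[R(T,\mu)].
\]
It is extended to multilinear polynomials by linearity.
\end{definition}

A flow is determined by its values at the leaves, so $\dim R(T,\mu)\le d$. Applying \eqref{Bdef} at every internal node, we see that the coefficient of $f_{u_0}$ in $T(f_{u_1},\dots,f_{u_d})$ equals
\begin{equation}\label{expand}
\sum\bigl\{w(\mu):\ (u_1,\dots,u_d;u_0)\in R(T,\mu)\otimes V\bigr\}.
\end{equation}

A marking is \textit{alternating} if every internal node is parallel or series, and adjacent internal nodes are of different kinds. Every tree has such a marking. The following statement is a variant of the classical uniqueness of the decomposition of a series-parallel network, cf.~\cite{Duf}.

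\begin{proposition}\label{pro:rigid}
If $\mu$ is alternating and $R(T',\mu')=R(T,\mu)$ for a marked tree $(T',\mu')$, then $T'=T$ and $\mu'=\mu$.
\end{proposition}

\begin{proof}
Attach an extra edge above the root of $T$, and regard $\xi(\nu)$ as the value of the edge above $\nu$. Each internal node then meets three edges, and its condition is symmetric in them. Let $i\ne j$ be leaves.

(a) \textit{If a nonzero flow on $(T,\mu)$ vanishes at the root and at all leaves other than $i,j$, then it is nonzero at both $i$ and $j$, and these are the children of a series node.} Indeed, no internal node meets exactly one edge with a nonzero value. These edges therefore form a forest with no ends other than $i,j$, that is, the path from $i$ to $j$. A parallel node cannot meet exactly two such edges. So all internal nodes of the path are series, and by alternation there is only one.

(b) \textit{If $\xi(i)=\xi(j)$ for all flows on $(T,\mu)$, then $i,j$ are the children of a parallel node.} Suppose that the path from $i$ to $j$ contains a series node. At this node put $1$ on the edge towards $i$, $0$ on the edge towards $j$, and $-1$ on the third edge. Extend outwards, by zeros on the side of $j$ and with nonzero values along the path to $i$; this is possible at nodes of both kinds. We obtain a flow with $\xi(i)\ne0=\xi(j)$. So all internal nodes of the path are parallel, and there is only one.

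We now use induction on $d$, the case $d=1$ being trivial. Let $i,j$ be leaves with a common parent in $T'$. If the parent selected one of them, the function equal to $1$ at the other and to $0$ elsewhere would be a flow on $(T',\mu')$, contrary to (a). If the parent is series, the function equal to $1$ at $i$, $-1$ at $j$ and $0$ elsewhere is a flow, and (a) applies. If it is parallel, (b) applies. Thus $i,j$ have a common parent of the same kind in both trees.

Delete $i,j$ from both trees and regard the parent as a new leaf. In each tree, the new subspace is the image of the old one under the same map, which replaces $(\xi(i),\xi(j))$ by $\xi(i)$ in the parallel case and by $-\xi(i)-\xi(j)$ in the series case. The induction hypothesis completes the proof.
\end{proof}

\begin{proposition}\label{pro:free}
Let $\alpha\beta\ne0$ and $h\ge d$. Then every nonzero multilinear polynomial of degree $\le d$ takes on $B(V;\alpha,\beta)$ a value outside $Kf_0$. In particular, $B(V;\alpha,\beta)$ is $d$-free.
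\end{proposition}

\begin{proof}
We may assume that $P=\sum c_TT$ has degree $d$. Choose $T$ with $c_T\ne0$ and an alternating marking $\mu$ of $T$. By Proposition~\ref{pro:rigid}, the coefficient of $[R(T,\mu)]$ in $\mathfrak S(P)$ is $c_Tw(\mu)\ne0$. Let $R\supset R(T,\mu)$ be maximal among the subspaces with nonzero coefficient.

Since $\dim R\le h$, there is $(u_1,\dots,u_d;u_0)\in R\otimes V$ whose $h$ components span $R$. Some flow on $(T,\mu)$ is nonzero at the root, so $u_0\ne0$. This vector lies in $R'\otimes V$ exactly when $R'\supset R$. By \eqref{expand} and maximality, the coefficient of $f_{u_0}$ in $P(f_{u_1},\dots,f_{u_d})$ is that of $[R]$ in $\mathfrak S(P)$, which is nonzero.
\end{proof}

\section{Large Fischer spaces}\label{sec:fischer}

Consider a set $\Pi$ of points with three-point lines, any two points lying on at most one line. For $a\in\Pi$, let $\tau_a$ interchange $b$ and $c$ for each line $\{a,b,c\}$ and fix all other points. Then $\Pi$ is a \textit{Fischer space} if every $\tau_a$ maps lines to lines. A \textit{subspace} is a subset closed under $(a,b)\mapsto\tau_ab$. The Fischer spaces with connected collinearity graph are the conjugacy classes of $3$-transpositions in the groups they generate, with $\tau_a$ acting as conjugation.

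Two points are \textit{twins} if every other point is collinear with both or with neither. Together with equality, this is an equivalence relation. The points of a twin class are either pairwise collinear or pairwise non-collinear.

Let $I$ be a set and $\Gamma$ a group whose elements have order at most $3$. The Fischer space $W(\Gamma,I)$ has the points $(i,g,j)=(j,g^{-1},i)$, where $g\in\Gamma$ and $i\ne j$ lie in $I$. For distinct $i,j,k$,
\begin{equation}\label{wreath}
\tau_{(i,g,j)}(j,h,k)=(i,gh,k),\qquad \tau_{(i,g,j)}(i,h,j)=(i,gh^{-1}g,j),
\end{equation}
and points with disjoint pairs of indices are not collinear. We write $W(\Gamma,m)$ when $I=\{1,\dots,m\}$. Thus $W(1,m)$ consists of the transpositions of $\Sym(m)$.

We shall need the following form of a known recognition principle for wreath products, cf.~\cite{Hall}.

\begin{proposition}\label{pro:coord}
Let $X$ be a set with permutations $\tau_a$, $a\in X$, such that $\tau_a^2=1$ and $\tau_{\tau_ab}=\tau_a\tau_b\tau_a$. Let $X$ be the disjoint union of nonempty sets $X_{ij}=X_{ji}$, $1\le i<j\le m$, where $m\ge4$. Suppose that for $a\in X_{ij}$ the map $\tau_a$ permutes these sets as $(i\,j)$ permutes the indices, and that for distinct $i,j,k,l$
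\[
\tau_ab=b\quad(b\in X_{kl}),\qquad \tau_ab=\tau_ba\quad(b\in X_{jk}).
\]
Then there are a group $H$ and bijections $g\mapsto(i,g,j)=(j,g^{-1},i)$ from $H$ to $X_{ij}$ for which \eqref{wreath} holds. If $X$ is a Fischer space, then $X=W(H,m)$.
\end{proposition}

\begin{proof}
Choose $e_i\in X_{i,i+1}$. The $\tau_{e_i}$ satisfy the Coxeter relations and define an action of $\Sym(m)$ on $X$. The stabilizer of both $1$ and $2$ acts trivially on $H:=X_{12}$. So we may put $(i,g,j)=\pi g$ for any $\pi$ with $\pi(1)=i$ and $\pi(2)=j$. Define $gh$ by the first formula in \eqref{wreath}; by symmetry the choice of indices is immaterial.

Since $\tau_{(i,e_1,j)}$ acts as $(i\,j)$, the element $e_1$ is a two-sided unit. Applying $\tau_{(1,g,2)}$ to $(2,hk,4)=\tau_{(2,h,3)}(3,k,4)$ gives $g(hk)=(gh)k$. If $(1,g,2)=(2,\bar g,1)$, then $\tau_{(1,g,2)}^2=1$ gives $\bar g(gh)=h$. Hence $H$ is a group and $\bar g=g^{-1}$. The second formula follows by applying $\tau_{(i,g,j)}$ to $(i,h,j)=\tau_{(i,h,k)}(k,1,j)$. In a Fischer space $\tau_ab$ equals $b$ or $\tau_ba$, so this formula shows that $gh^{-1}$ has order at most $3$.
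\end{proof}

A \textit{classical} Fischer space is attached to a nondegenerate form in one of four ways. Its points are the nonsingular vectors of a quadratic space over $\F_2$, the nonzero vectors of a symplectic space over $\F_2$, the isotropic $1$-spaces of a unitary space over $\F_4$, or the $1$-spaces spanned by vectors with $q(x)=1$ in a quadratic space over $\F_3$. The $\tau_a$ are the corresponding transvections or reflections.

A \textit{fibration} of Fischer spaces is a surjection $\pi$ with $\pi(\tau_ab)=\tau_{\pi a}\pi b$ such that points in different fibres are collinear exactly when their images are.

\begin{theorem}[Cuypers and Hall \cite{CH}]\label{th:CH}
A finitely generated Fischer space is finite. There is an absolute constant $N_0$ such that every finite connected Fischer space with more than $N_0$ twin classes has a fibration onto some $W(1,m)$ or onto a classical space, in which each fibre meets at most three twin classes.
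\end{theorem}

The second sentence is read off from the classification as presented in \cite[Sections~4 and~5]{HS}. The types PR2--PR6 give the stated fibrations, and the remaining types have boundedly many twin classes.

\begin{proposition}\label{pro:large}
Let $n\ge5$. Every sufficiently large finite connected Fischer space has a twin class with more than $n$ points, or contains a subspace $W(\Gamma,n)$ with $|\Gamma|\ge4$, or is isomorphic to $W(\Gamma,m)$ with $|\Gamma|\le3$ and $m\ge n$.
\end{proposition}

\begin{proof}
If all twin classes have at most $n$ points, Theorem~\ref{th:CH} gives a fibration with a large base. If the base is $W(1,m)$, we apply Proposition~\ref{pro:coord}.

Let the base be classical. For $p=2,3$, reduce the root lattice $A_{n-1}$ with $q(x)=\frac12\sum x_i^2$ modulo $p$, and add an orthogonal summand $\F_p^2$ with the zero form. The vectors $(e_i-e_j,g)$, $g\in\F_p^2$, have $q=1$, and up to sign they form the space $W(\F_p^2,n)$. This quadratic space embeds in every nondegenerate one of large dimension. Moreover, a large symplectic or unitary Fischer space contains a large orthogonal one over $\F_2$. So the base contains $W(\F_p^2,n)$ for $p=2$ or $3$. The preimage of this subspace has a fibration onto $W(1,n)$ with fibres of size at least $4$, and Proposition~\ref{pro:coord} applies again.
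\end{proof}

\begin{proposition}\label{pro:twins}
Fix $d$. Let $\Theta$ be a twin class of a finite connected Fischer space, with $|\Theta|$ sufficiently large in terms of $d$.
\begin{itemize}
\item[(i)] If the points of $\Theta$ are non-collinear, there are three twin classes $\{a_u\}$, $\{b_u\}$, $\{c_u\}$ indexed by $V=\F_2^h$, $h>d$, such that $\{a_u,b_v,c_{u+v}\}$ is a line for all $u,v$.
\item[(ii)] If they are collinear, then $\Theta$ is a subspace, and there is a surjection $\pi:\Theta\to V=\F_3^h$, $h>d$, with $\pi(\tau_ab)=-\pi a-\pi b$. Its fibres have a common size, which is a power of $3$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take a line $\{a,b,c\}$ with $a\in\Theta$, and let $\Theta_b=\tau_c\Theta$ and $\Theta_c=\tau_b\Theta$ be the twin classes of $b$ and $c$. The involutions $\tau_{a'}$, $a'\in\Theta$, commute and interchange $\Theta_b$ with $\Theta_c$. The map $a'\mapsto\tau_{a'}\tau_ab=\tau_ca'$ is a bijection $\Theta\to\Theta_b$. So the products $\tau_{a'}\tau_a$ generate on $\Theta_b$ a transitive, hence regular, elementary abelian $2$-group $V$, and each $u\in V$ is induced by $\tau_{a_u}\tau_a$ for a unique $a_u\in\Theta$. Put $b_u=u(b)$ and $c_u=\tau_ab_u$. Then $\tau_{a_u}c_v=b_{u+v}$.

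(ii) For $a\in\Theta$ the automorphism $\tau_a$ fixes $a$ and so preserves $\Theta$. By the classical theory of finite distributive quasigroups \cite{Fis}, the permutations $\tau_a\tau_b$ of $\Theta$ generate a $3$-group $G$. Fix $o\in\Theta$, let $V$ be the Frattini quotient of $G$, and let $\pi a$ be the image of $\tau_a\tau_o$ in $V$. Then $\pi(\tau_ab)=2\pi a-\pi b$. Thus $\pi(\Theta)$ is a subgroup, and since it generates $V$, it equals $V$. The group $G$ is transitive on $\Theta$ and permutes the fibres, which gives the claim on their size.

By the Burnside basis theorem, $G$ is generated by $h=\dim V$ of the elements $\tau_a\tau_o$. Hence $\Theta$ is generated by $h+1$ points. The Fischer spaces with all points collinear form a variety with respect to the operation $\tau_ab$, and its free objects of finite rank are finite by Theorem~\ref{th:CH}. Therefore $|\Theta|$ is bounded in terms of $h$.
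\end{proof}

\section{Matsuo algebras with identities}\label{sec:matsuo}

In this section $\eta\ne0$, and the value $\eta=1$ is allowed. The \textit{Matsuo algebra} $M_\eta(\Pi)$ has the points of $\Pi$ as a basis, with $a^2=a$ and $(a,a)=1$. For distinct points,
\[
ab=\tfrac\eta2(a+b-\tau_ab),\qquad (a,b)=\tfrac\eta2
\]
if they are collinear, and $ab=0$, $(a,b)=0$ otherwise. The form associates with the product, and we denote the quotient by its radical by $\Mbar_\eta(\Pi)$. For $\eta\ne1$ the points are axes. Conversely, for $\eta\ne\frac12$ every algebra of Jordan type $\eta$ is a quotient of a Matsuo algebra \cite{HRS}, \cite{HSS1}.

\begin{proposition}\label{pro:sym}
If $\eta\ne\frac12$, then $M_\eta(W(1,2^d))$ is $d$-free.
\end{proposition}

\begin{proof}
Use $V=\F_2^d$ as the index set. For $u\ne0$ let $f_u$ be the sum of the $2^{d-1}$ disjoint transpositions $(i,\,i+u)$, and put $f_0=0$. Then $f_u^2=f_u$, and $f_uf_v=\eta(f_u+f_v-f_{u+v})$ for $u\ne v$. So the $f_u$ span a copy of $B(V;1-2\eta,\eta)/Kf_0$, and Proposition~\ref{pro:free} applies.
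\end{proof}

\begin{proposition}\label{pro:twinfree}
Let $\Pi$ have a twin class as in Proposition~\ref{pro:twins}, and assume $\eta\ne2$ in case {\rm(ii)}. Then $\Mbar_\eta(\Pi)$ is $d$-free.
\end{proposition}

\begin{proof}
Let $V'\subsetneq V$ be a subspace of dimension $d$. In case (i), the elements $f_u=a_u+b_u+c_u$, $u\in V'$, span $B(V';1,\eta)$. In case (ii) we have
\[
ab=\tfrac\eta2(a+b-\tau_ab)+(1-\tfrac\eta2)\delta_{ab}\,a\qquad(a,b\in\Theta).
\]
So the sums $f_u$ of the fibres $\pi^{-1}(u)$, $u\in V'$, span $B(V';1-\frac\eta2,\frac{s\eta}2)$, where $s$ is the size of a fibre. Both algebras are $d$-free.

It remains to see that they meet the radical trivially. Each point $a$ involved in the $f_u$ has a twin $a'$ that is not involved. For $x$ in the span of the $f_u$, the number $(x,a-a')$ is the coefficient of $a$ in $x$, multiplied by $1$ in case (i) and by $1-\frac\eta2$ in case (ii).
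\end{proof}

\begin{proposition}\label{pro:wreathfree}
Let $\Pi$ contain $W(\Gamma,2^d+1)$ with $\Gamma$ finite. If $\Mbar_\eta(\Pi)$ is not $d$-free, then
\begin{equation}\label{except}
\eta=\half,\ |\Gamma|\le3,\qquad\text{or}\qquad \eta=1,\ \Gamma=1.
\end{equation}
\end{proposition}

\begin{proof}
Put $m=2^d$. For a subgroup $\Gamma_0\le\Gamma$ consider the central element
\[
\chi=1+\frac\eta2\sum_{g\text{ of order }3}g-\eta\sum_{g}g\ \in K[\Gamma_0].
\]
We claim that $M_\eta(W(\Gamma_0,m))$ embeds in $\Mbar_\eta(\Pi)$ if $\chi$ is invertible. Let $x$ in this subalgebra lie in the radical. Let $c_{ij}(g)$ be the coefficient of $(i,g,j)$ in $x$, and $r_i$ the sum of the coefficients of all points involving the index $i$. Pairing $x$ with $(i,1,m+1)$ gives $r_i=0$. Pairing with $(i,g,j)$ gives
\[
c_{ij}(g)+\frac\eta2\sum_{gh^{-1}\text{ of order }3}c_{ij}(h)+\frac\eta2\Bigl(r_i+r_j-2\sum_hc_{ij}(h)\Bigr)=0.
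\]
That is, $\chi\cdot\sum_hc_{ij}(h)h=0$, and the claim follows.

If \eqref{except} fails, Sylow's theorem shows that $\Gamma$ has a subgroup from the following table. The last column lists the scalars by which $\chi$ acts in the irreducible representations over $\bar K$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\eta&\Gamma_0&\chi\\\hline
\ne\half,1&1&1-\eta\\
1&C_2&-1,\ 1\\
1&C_3&-1,\ \half\\
\half&C_2\times C_2&-1,\ 1\\
\half&C_3\times C_3&-\tfrac32,\ \tfrac34\\
\half&\Sym(3)&-\tfrac32,\ \tfrac32,\ \tfrac34
\end{array}
\]
In every row $\chi$ is invertible. In the first three rows, $M_\eta(W(1,m))$ is a $d$-free subalgebra by Proposition~\ref{pro:sym}. In the last three, take $C_p\le\Gamma_0$ with $p=2$ or $3$, and put $f_{ij}=\frac2p\sum_{g\in C_p}(i,g,j)$. Then
\[
f_{ij}^2=f_{ij},\qquad f_{ij}f_{jk}=\half(f_{ij}+f_{jk}-f_{ik}),
\]
so the $f_{ij}$ span $M_1(W(1,m))$, which is again $d$-free.
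\end{proof}

Combining Propositions~\ref{pro:large}, \ref{pro:twinfree} and~\ref{pro:wreathfree}, with $n$ large in terms of $d$, we arrive at the main result of this section.

\begin{proposition}\label{pro:matsuo}
There is a number $N_1(d)\ge3$ with the following property. Let $\Pi$ be a finite connected Fischer space with more than $N_1(d)$ points such that $\Mbar_\eta(\Pi)$ is not $d$-free. If $\eta=2$, assume that every class of collinear twins has at most three points. Then $\Pi\cong W(\Gamma,m)$ with $m\ge5$, and \eqref{except} holds. \qed
\end{proposition}

\begin{corollary}\label{cor:matsuo}
Let $A$ be a simple quotient of a Matsuo algebra with $\eta\ne0,1$. Suppose that $A$ is not $d$-free and $\dim A>N_1(d)$. Then $\eta=\frac12$ and $A=\Mbar_{1/2}(\Pi)$, where every finite subset of $\Pi$ lies in a subspace $W(\Gamma,m)$ with $|\Gamma|\le3$ and $m\ge5$.
\end{corollary}

\begin{proof}
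A Matsuo algebra is the direct sum of the Matsuo algebras of its connected components. By Section~\ref{sec:prelim}, $A=\Mbar_\eta(\Pi)$ for a connected $\Pi$. By Theorem~\ref{th:CH}, a finite subset of $\Pi$ lies in a finite connected subspace $\Pi'$ whose Gram matrix has rank greater than $N_1(d)$. The algebra $\Mbar_\eta(\Pi')$ is a subquotient of $A$, so it is not $d$-free. For $\eta\ne2$ we apply Proposition~\ref{pro:matsuo} to $\Pi'$.

For $\eta=2$, collinear twins of $\Pi'$ have the same image in $\Mbar_2(\Pi')$. Identifying them gives a connected Fischer space without collinear twins and with the same algebra $\Mbar_2$. This contradicts Proposition~\ref{pro:matsuo}.
\end{proof}

\section{Extensions of Hermitian matrix algebras}\label{sec:cover}

Let $C$ be a unital associative algebra, not necessarily commutative, with an involution such that $t(x):=x+\bar x\in K$ for all $x$. Expanding $\bar y\bar x=(t(y)-y)(t(x)-x)$ shows that $t(xy)=t(yx)$. We assume that $C$ is spanned by its unitary elements, those with $g\bar g=1$. An example is the algebra of $2\times2$ matrices with the adjugate involution, whose unitary group is $SL_2(K)$.

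For a set $I$ with $|I|\ge3$, let
\[
Q_I(C)=\bigoplus_{\{i,j\}\subset I,\ i\ne j}(Kf_{ij}\oplus C_{ij}),
\]
where $f_{ij}=f_{ji}$ and $C_{ij}=\{x_{ij}:x\in C\}$ is a copy of $C$ with $x_{ji}=\bar x_{ij}$. The product is commutative, summands with disjoint indices annihilate each other, and for distinct $i,j,k$
\begin{equation}\label{Qdef}
\begin{aligned}
f_{ij}^2&=f_{ij},& f_{ij}x_{ij}&=x_{ij},& x_{ij}y_{ij}&=\half t(x\bar y)f_{ij},\\
f_{ij}f_{jk}&=\half(f_{ij}+f_{jk}-f_{ik}),& f_{ij}x_{jk}&=\half x_{jk},& x_{ij}y_{jk}&=-\half(xy)_{ik}.
\end{aligned}
\end{equation}
For $C=K$ this is $M_{1/2}(W(C_2,I))$. Another model for the construction is $M_{1/2}(W(C_3,I))$, whose continuous families of axes are studied in \cite{GSS}, \cite{Des2}.

The assignment $f_{ij}\mapsto E_{ii}+E_{jj}$, $x_{ij}\mapsto-xE_{ij}-\bar xE_{ji}$ is a homomorphism onto the Jordan algebra $\mathcal H_I(C)$ of Hermitian matrices with finitely many nonzero entries. Pulling back the trace form, we obtain an associating form on $Q_I(C)$ with
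\begin{equation}\label{Qform}
(f_{ij},f_{ij})=2,\qquad(f_{ij},f_{jk})=1,\qquad(x_{ij},y_{ij})=t(x\bar y),
\end{equation}
all other pairings being zero. By construction, $Q_I(C)$ satisfies
\begin{equation}\label{J}
\bigl((x^2y)x-x^2(yx),\,z\bigr)=0\qquad\text{for all }x,y,z .
\end{equation}

\begin{proposition}\label{pro:Q}
The algebra $Q_I(C)$ is a connected algebra of Jordan type $\frac12$, spanned by the axes $a_{ij}(g)=\frac12(f_{ij}+g_{ij})$ with $g$ unitary. For $|\Gamma|\le3$, the algebra $M_{1/2}(W(\Gamma,I))$ satisfies \eqref{J}.
\end{proposition}

\begin{proof}
The permutations of $I$ act by isometric automorphisms. So do the maps that fix all $f_{ij}$ and send $x_{ij}$ to $(g_ix\bar g_j)_{ij}$, with $g_i$ unitary. It therefore suffices to consider $a=a_{12}(1)$. From \eqref{Qdef}, for $k\ne1,2$,
\begin{align*}
af_{12}&=a,& ax_{12}&=\quarter(x_{12}-x_{21})+\half t(x)a,\\
af_{2k}&=\quarter(f_{2k}-f_{1k})+\half a,& ax_{2k}&=\quarter(x_{2k}-x_{1k}).
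\end{align*}
Thus $ay=\frac14(y-\tau y)+(a,y)a$ for all $y$, where $\tau$ is the transposition $(1\,2)$. So $L_a=\frac12$ on the $\tau$-odd vectors, and $L_a=0$ on the $\tau$-even vectors orthogonal to $a$. The fusion laws follow because $\tau$ is an automorphism and $(a,yy')=(ay,y')=0$ when $ay=0$. These axes span $Q_I(C)$, and $(a_{ij}(g),a_{jk}(h))=\frac14$ gives connectedness.

A group of order at most $3$ embeds in $SL_2(K)$, with involutions going to $-1$ and elements of order $3$ to matrices of trace $-1$. By \eqref{Qdef} and \eqref{Qform}, the map $(i,g,j)\mapsto a_{ij}(g)$ is then a homomorphism from $M_{1/2}(W(\Gamma,I))$ that preserves the form. This proves the second claim.
\end{proof}

\section{Solid pairs and second order linearizations}\label{sec:second}

In this section $K$ is algebraically closed, $A$ is a simple algebra of Jordan type $\frac12$, and $X$ is the set of all its axes. Call a pair $a,b\in X$ \textit{solid} if $[L_a,L_b]$ is a derivation of $A$. We use the following results, valid for all algebras of Jordan type $\frac12$; see \cite[Theorems~1.1--1.3 and Section~3]{Des}, and also \cite{GSS}.
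\begin{itemize}
\item[(S1)] If $(a,b)\ne\frac14$, then the pair $a,b$ is solid.
\item[(S2)] If $a\ne b$ form a solid pair and $(a,b)\ne0$, then they lie on an irreducible curve of axes of $A$ in the subalgebra they generate.
\item[(S3)] If all pairs from a generating set of axes are solid, then the algebra is Jordan.
\end{itemize}

\subsection{Classes of axes}
Let $X_i$, $i\in\Pi$, be the classes of the equivalence relation on $X$ generated by the solid pairs with $(a,b)\ne0$. Let $J_i$ be the span of $X_i$, and $V_i$ the span of the differences of its elements.

\begin{proposition}\label{pro:classes}
Each $J_i$ is a Jordan subalgebra. For $i\ne j$, either $J_iJ_j=0$ and $(J_i,J_j)=0$, or $(a,b)=\frac14$ for all $a\in X_i$, $b\in X_j$. The pairs of the second kind are the collinear pairs of a connected Fischer space on $\Pi$, whose involutions are induced by the $\tau_a$.
\end{proposition}

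\begin{proof}
We first show that solidity depends only on the two classes. Let the pairs $c,a$ and $a,b$ be solid, with $a\ne b$ and $(a,b)\ne0$. Suppose that $(c,a)\ne\frac14$. Then the axes $b'$ with $(c,b')\ne\frac14$ are dense in the curve through $a$ and $b$, so $b$ is a linear combination of them. By (S1) and linearity, the pair $c,b$ is solid. If $(c,a)=\frac14$, the curve through $c$ and $a$ shows in the same way that $c$ is a combination of axes $c'$ with $(c',a)\ne\frac14$, and the previous case applies to each $c'$.

In particular, all pairs within a class are solid. For $a\in X_i$ we have $\tau_aX_i=X_i$, so $J_i$ is a subalgebra by \eqref{product}, and it is Jordan by (S3). Between different classes the form is constant: it is $0$ for solid pairs and $\frac14$ otherwise. Hence
\begin{equation}\label{Vi}
(V_i,J_j)=0\quad(j\ne i),\qquad V_i\cap J_i^\perp=0,
\end{equation}
the second equality holding because $A^\perp=0$.

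Let $a\in X_i$ and $b\in X_j$ with $i\ne j$. If $(a,b)=0$, then $(\tau_ab,b)=1$, so $\tau_ab\in X_j$ and $ab=\frac14(b-\tau_ab)\in V_j$. By symmetry $ab\in V_i$. So $ab\in A^\perp=0$ by \eqref{Vi}, and $\tau_ab=b$. If $(a,b)=\frac14$, then $\tau_ab=a+b-4ab=\tau_ba$. The class of this axis is therefore independent of both $b\in X_j$ and $a\in X_i$, and it differs from $X_i$ and $X_j$. We take it as the third point of the line through $i$ and $j$. Automorphisms of $A$ preserve these lines, and $\Pi$ is connected because $A$ is.
\end{proof}

All classes are conjugate under automorphisms. If $\Pi$ is a point, then $A$ is Jordan. If the classes are singletons, then $A$ is a quotient of $M_{1/2}(\Pi)$. \textit{For the rest of the section we exclude these two cases.}

Pairing with an axis of a collinear class shows that there is a linear form $\tr$ on $J_i$ equal to $1$ on $X_i$. Its kernel is $V_i$. For $a\in X_i$ put
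\[
T_a=J_i\cap A_a(\half)=(1-\tau_a)J_i\subset V_i .
\]
By \eqref{Vi}, the form is nondegenerate on $T_a$. Also $T_a\ne0$. Indeed, there is $a'\ne a$ in $X_i$ with $(a,a')\ne0$. If $T_a=0$, then $aa'=(a,a')a$, so $a$ is an eigenvector of $L_{a'}$ not orthogonal to $a'$, which forces $a=a'$.

\subsection{A vector product on the Peirce $\frac12$-space}
The next argument is an algebraic counterpart of the Cartan--Schouten study of Killing fields of constant length \cite{CS}. Let $i,j$ be collinear, $a\in X_i$ and $v\in T_a$. Then
\[
D_v=8[L_a,L_v]
\]
is a derivation of $A$, and it is skew with respect to the form.

\begin{proposition}\label{pro:second}
For $b\in X_j$, the map $v\mapsto D_vb$ is an isometry of $T_a$ onto $T_b$. If $D=D_v$, $u=Db$ and $w\in T_b$, then
\begin{equation}\label{second}
D^2b=2\bigl(u^2-(u,u)b\bigr),\qquad (Dw,Dw)=4(u^2,w^2).
\end{equation}
\end{proposition}

\begin{proof}
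We have $(a,b)=\frac14$ and $(v,b)=0$. Put $c=\tau_ab$. Then $(c,v)=-(b,v)=0$ and $(a,\tau_bv)=-4(av,b)=0$, so \eqref{product} gives
\[
a(vb)=\tfrac18v-\tfrac1{16}\tau_bv+\tfrac1{16}\tau_a\tau_bv,\qquad
v(ab)=\tfrac18v-\tfrac1{16}\tau_bv+\tfrac1{16}\tau_cv .
\]
Since $\tau_cv=\tau_a\tau_b\tau_av=-\tau_a\tau_bv$, we obtain
\begin{equation}\label{length}
D_vb=\tau_a\tau_bv,\qquad (D_vb,D_vb)=(v,v).
\end{equation}
The automorphism $\tau_a\tau_b$ sends $a$ to $b$, which proves the first claim. In particular, $D_v$ preserves $J_j$.

We now linearize \eqref{length} in $b$ to the second order. The skew derivation $\Delta=4[L_w,L_b]$ satisfies $\Delta b=w$ and $\Delta w=2z$, where $z=w^2-(w,w)b$. It sends each $b'\in X_j$ into $T_{b'}$, hence $J_j$ into $V_j$. Over $K[\varepsilon]/(\varepsilon^3)$, the map $1+\varepsilon\Delta+\frac12\varepsilon^2\Delta^2$ is an isometric automorphism, and it sends $b$ to
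\[
b_\varepsilon=b+\varepsilon w+\varepsilon^2z .
\]
So $b_\varepsilon$ satisfies \eqref{product} with the conjugated involution, and by \eqref{Vi} we have $(a,b_\varepsilon)=\frac14$ and $(v,b_\varepsilon)=0$. Nothing else was used in deriving \eqref{length}. Thus $(Db_\varepsilon,Db_\varepsilon)=(v,v)$. Since $D$ is skew, the coefficients of $\varepsilon$ and $\varepsilon^2$ give
\[
(D^2b,w)=0,\qquad (Dw,Dw)=2(D^2b,z).
\]
By the first equation, $D^2b$ has no component in $T_b$. Its other components are found from $D^2b=2u^2+2b\,D^2b$, since the component of $u^2$ along $b$ is $\frac12(u,u)b$. This yields the first formula in \eqref{second}, and substituting it in the second equation yields the other.
\end{proof}

For $u\in T_b$, the Jordan identity $u^2(ub)=u(u^2b)$ reads
\begin{equation}\label{cube}
u^3=\half(u,u)u .
\end{equation}

\begin{proposition}\label{pro:fibre}
Each $J_j$ is a simple Jordan algebra of dimension at most $36$. Either it is a spin factor, of rank $r=2$, or it is the algebra of symmetric $r\times r$ matrices with $r=4$ or $8$. Its unit $1_j$ has $\tr1_j=(1_j,1_j)=r$.
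\end{proposition}

\begin{proof}
Fix $a,b$ as above and write $T=T_b$, $J=J_j$. For $u,w\in T$, let $u\times w$ be the component in $T$ of $Dw$, where $D=D_v$ is determined by $Db=u$. This product is bilinear. By \eqref{second} we have $u\times u=0$, and $(u\times w,w)=0$ because $D$ is skew.

Applying $D$ to $bw=\frac12w$ gives $(\frac12-L_b)Dw=uw$. So the component of $Dw$ orthogonal to $T$ has square norm $4(uw,uw)$. Linearizing \eqref{cube} and pairing with $w$ gives
\[
(u^2,w^2)+2(uw,uw)=\half(u,u)(w,w)+(u,w)^2.
\]
Together with \eqref{second}, this yields
\begin{equation}\label{cross}
(u\times w,u\times w)=6(u^2,w^2)-(u,u)(w,w)-2(u,w)^2 .
\end{equation}

Let $(u,u)=2$. By \eqref{cube}, $u^2=b+b'$ with $b'$ a nonzero idempotent orthogonal to $b$. Hence $T$ is the orthogonal sum of the eigenspaces $T^1\ni u$ and $T^{1/2}$ of $L_{u^2}$. By \eqref{cross}, the square of the skew operator $w\mapsto u\times w$ equals $2-6L_{u^2}$ on $T\cap u^\perp$. It is $-4$ on $T^1\cap u^\perp$ and $-1$ on $T^{1/2}$. So this operator preserves $T^1\cap u^\perp$ and is invertible there.

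We claim that one of these two spaces is zero. If $T^{1/2}\ne0$, choose $w$ in it with $(w,w)=2$. By the Peirce rules, $w^2=b+b''$ with $b''$ an idempotent orthogonal to $b$ and $b'$. Thus $b,b',b''$ are strongly connected. By Jacobson's coordinatization theorem, the Peirce $1$-space of their sum in $J$ is the algebra of Hermitian $3\times3$ matrices over an alternative algebra with involution, which is identified with $T^1$. Its symmetric elements are scalars because $b$ is primitive, and its norm $\frac12(x,x)$ is nondegenerate. So it is a composition algebra, and $\dim T^1\in\{1,2,4,8\}$ by the Hurwitz theorem. But $T^1\cap u^\perp$ carries an invertible skew operator and so has even dimension. Hence it is zero.

It follows that for each non-isotropic $u$ there is $\kappa(u)\in\{2,\frac12\}$ with
\[
(u\times w,u\times w)=\kappa(u)\bigl((u,u)(w,w)-(u,w)^2\bigr)\qquad(w\in T).
\]
Suppose that $\dim T\ge2$. By symmetry, $\kappa(u)=\kappa(w)$ whenever non-isotropic $u,w$ span a nondegenerate plane. Any two non-isotropic vectors have a common such partner, so $\kappa$ is constant, and the formula extends to all $u$ by density. Thus $\times$ is a vector product for the form $\kappa\cdot(\ ,\ )$, and $K\oplus T$ is a composition algebra \cite{BG}. The Hurwitz theorem, which includes finite dimensionality, shows that in all cases $\dim T\in\{1,3,7\}$.

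By the Peirce relations, $Kb+T+TT$ is an ideal of the Jordan algebra $J$. It contains $b$ and $J$ is connected, so it equals $J$. Hence $\dim J\le1+7+28=36$. The quotient of $J$ by the radical of its form is a finite-dimensional simple Jordan algebra, so it has a unit. A preimage $e$ of the unit satisfies $(e,c)=(ec,c)=1$ for all $c\in X_j$. So $\tr=(e,\cdot)$ vanishes on the radical, which is then zero by \eqref{Vi}.

Finally, a simple Jordan algebra of rank $r\ge3$ has $\dim T=(r-1)s$, where $s\in\{1,2,4,8\}$ is the dimension of its coordinate algebra. This forces $s=1$ and $r\in\{4,8\}$. The unit is a sum of $r$ orthogonal axes of $J$, which gives the last claim.
\end{proof}

\subsection{The Fischer space of classes}
For a line $\{i,j,k\}$ of $\Pi$ and $x\in J_i$, $y\in J_j$, put
\begin{equation}\label{circ}
x\circ y=\tr(y)x+\tr(x)y-4xy .
\end{equation}
Then $x\circ b=\tau_bx$ for $b\in X_j$. Hence $x\circ y\in J_k$ and $1_i\circ y=\tr(y)1_k$. In particular,
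\begin{equation}\label{units}
1_i1_j=\tfrac r4(1_i+1_j-1_k),\qquad (1_i,1_j)=r\cdot\tfrac r4 .
\end{equation}
So $i\mapsto1_i$ is a homomorphism $M_{r/2}(\Pi)\to A$ that multiplies the form by $r$. Consequently, \textit{$\Mbar_{r/2}(\Pi')$ is a subquotient of $A$ for every subspace $\Pi'\subset\Pi$.}

\begin{proposition}\label{pro:r48}
If $r\ge4$, no point of $\Pi$ is collinear with all three points of a line not containing it. If $r=8$, then $\Pi$ is a single line.
\end{proposition}

\begin{proof}
Let $i,j$ be collinear, $a\in X_i$, and $v\in T_a$ with $(v,v)=-\frac12$. Put $D=D_v$. From \eqref{second} and \eqref{cube} we get $D^3b=-2(v,v)Db=Db$ for $b\in X_j$. So $D$ is nonzero and semisimple on $J_j$, with eigenvalues in $\{0,\pm1\}$; we call them weights.

A derivation of the algebra of symmetric matrices is the commutator with a unique skew matrix. Let $s_v$ be this matrix for $D_v$. It is semisimple and nonzero, and the sum of any two of its eigenvalues, equal or not, is $0$ or $\pm1$. Therefore its eigenvalues are $\pm\frac12$. Its eigenspaces $W^\pm$ are totally isotropic and dual to each other. The matrices $ww^{\mathsf T}$ with $w\in W^\pm$ have trace zero and weight $\pm1$, and together they generate $J_j$. Moreover, a rank one matrix $ww^{\mathsf T}$ with no component of weight $\mp1$ has $w\in W^\pm$.

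Suppose that $i$ is collinear with all points of a line $\{j,k,l\}$. The above then applies to $J_j$, $J_k$ and $J_l$. For $c\in X_k$, the isomorphism $\tau_c:J_j\to J_l$ preserves rank. If $x\in J_j$ has rank one and weight $1$, then $\tau_cx=x-4cx$ has components of weights $0,1,2$ only. None of these is $-1$, so $\tau_cx$ has weight $1$. The same holds for the weight $-1$. Thus $D\tau_c=\tau_cD$ on generators of $J_j$, hence on $J_j$. But for $b\in X_j$ we have $\tau_cb=b+c-4bc$, so
\[
D\tau_cb-\tau_cDb=Dc-4b\,Dc=\tau_bDc,
\]
which is nonzero by \eqref{length}. This proves the first claim.

Let $r=8$, and suppose that $j$ is collinear with two distinct non-collinear points $i,i'$. By scaling and density, $s_v^2=-\frac12(v,v)$ for all $v\in T_a$. Since $\dim T_a=7$, the $s_v$ generate a nonzero quotient of the Clifford algebra $\mathrm{Mat}_8(K)\oplus\mathrm{Mat}_8(K)$, hence all of $\mathrm{Mat}_8(K)$. Every $D_v$ annihilates $J_{i'}$, so it commutes with $D_{v'}$ for $a'\in X_{i'}$ and $v'\in T_{a'}$. Then the skew matrix $s_{v'}$ is scalar, hence zero, contrary to \eqref{length}. So all points of $\Pi$ are collinear, and the first claim shows that $\Pi$ is a line.
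\end{proof}

\begin{proposition}\label{pro:r2}
Let $r=2$ and let $\Pi'\cong W(1,m)$, $m\ge4$, be a subspace of $\Pi$. Then the subalgebra $\sum_{i\in\Pi'}J_i$ satisfies \eqref{J}.
\end{proposition}

\begin{proof}
Index the classes in $\Pi'$ by pairs $ij$. Proposition~\ref{pro:coord} applies to their union and gives coordinates $(i,g,j)$ with $g$ in a group $H$. Define linear surjections $\iota_{ij}:K[H]\to V_{ij}$ by $\iota_{ij}(g)=2(i,g,j)-1_{ij}$, and let $x\mapsto\bar x$ be the linear extension of inversion. By \eqref{wreath} and the properties of \eqref{circ},
\begin{equation}\label{iota}
\iota_{ij}(x)\circ\iota_{jk}(y)=2\iota_{ik}(xy),\qquad \iota_{ji}(x)=\iota_{ij}(\bar x).
\end{equation}
Hence all $\iota_{ij}$ have the same kernel, which is an ideal stable under the involution. Let $C$ be the quotient of $K[H]$ by this ideal.

In the spin factor $J_{ij}$ we have $vw=\frac12(v,w)1_{ij}$ for $v,w\in V_{ij}$. The involution $\tau_{(i,1,j)}$ acts on $V_{ij}$ as $v\mapsto(v,e)e-v$, where $e=\iota_{ij}(1)$, and by \eqref{wreath} it sends $\iota_{ij}(x)$ to $\iota_{ij}(\bar x)$. So in $C$ the element $x+\bar x$ is the scalar $t(x)=(\iota_{ij}(x),\iota_{ij}(1))$. For $h\in H$, the isometry $\tau_{(j,h^{-1},k)}$ sends $\iota_{ij}(x)$ to $\iota_{ik}(x\bar h)$. Therefore $(\iota_{ij}(x),\iota_{ij}(y))=t(x\bar y)$ for $y\in H$, and hence for all $y$.

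Now \eqref{circ}, \eqref{units} and \eqref{iota} show that the elements $1_{ij}$ and $\iota_{ij}(x)$ satisfy \eqref{Qdef} and \eqref{Qform}. Thus our subalgebra is the image of $Q_{\{1,\dots,m\}}(C)$ under a homomorphism that preserves the form.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec:proof}

By Proposition~\ref{pro:multi}, it suffices to prove the following: if $A$ is simple of Jordan type $\eta$, is not $d$-free, and has $\dim A>36N_1(d)$, then $\eta=\frac12$ and $A$ is Jordan. Connectedness and nondegeneracy of the form persist under field extensions, so we may assume that $K$ is algebraically closed. Since $A^\perp=0$, the Jordan identity is equivalent to \eqref{J}.

Suppose first that $A$ is a quotient of a Matsuo algebra, which is always so when $\eta\ne\frac12$. By Corollary~\ref{cor:matsuo}, $\eta=\frac12$, and any three elements of $A$ lie in the image of some $M_{1/2}(W(\Gamma,m))$ with $|\Gamma|\le3$. Then \eqref{J} follows from Proposition~\ref{pro:Q}.

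Otherwise $\eta=\frac12$, and the classes of Section~\ref{sec:second} are not singletons. If there is only one class, then $A$ is Jordan. If there are more, Proposition~\ref{pro:fibre} gives $|\Pi|>N_1(d)\ge3$, so $r\in\{2,4\}$ by Proposition~\ref{pro:r48}. Any three elements of $A$ lie in $\sum_{i\in\Pi'}J_i$ for a finite connected subspace $\Pi'$ with more than $N_1(d)$ points. The algebra $\Mbar_{r/2}(\Pi')$ is a subquotient of $A$, so it is not $d$-free.

A class of collinear twins of $\Pi'$ is a subspace whose points are pairwise collinear. If $r=4$, it has at most three points by Proposition~\ref{pro:r48}. Thus Proposition~\ref{pro:matsuo} applies for both values of $r$. Since $r/2\ne\frac12$, it gives $r=2$ and $\Pi'\cong W(1,m)$. Proposition~\ref{pro:r2} now yields \eqref{J}, and the proof is complete. \qed

\section{Some applications}\label{sec:appl}

\subsection{Proof of Theorem~\ref{th2}}
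(A) Let $V$ be an infinite elementary abelian $2$-group and $A=M_\eta(W(V,3))$. The space $W(V,3)$ is connected and consists of three infinite classes of non-collinear twins. The pairing with $a-a'$ used in Proposition~\ref{pro:twinfree} shows that $A^\perp=0$, so $A$ is simple. As in that proof, $A$ contains $B(\F_2^d;1,\eta)$ for every $d$. By Propositions~\ref{pro:free} and~\ref{pro:multi}, it satisfies no nontrivial identity.

(B) Let $C$ be the algebra of $2\times2$ matrices with the adjugate involution. By Proposition~\ref{pro:Q}, $Q_I(C)$ is connected of Jordan type $\frac12$. The $f_{ij}$ span $M_1(W(1,I))$, so $Q_I(C)$ is $d$-free for $|I|\ge2^d$ by Proposition~\ref{pro:sym}. For infinite $I$ it therefore satisfies no nontrivial identity.

Suppose that $Q_I(C)$ is a quotient of a Matsuo algebra, where $I$ is finite or infinite with $|I|>N_1(4)$. We may assume that $K$ is algebraically closed. The simple Jordan algebra $\mathcal H=\mathcal H_I(C)$ is then such a quotient as well, and it is not $4$-free. So $\mathcal H=\Mbar_{1/2}(\Pi)$ with $\Pi$ as in Corollary~\ref{cor:matsuo}. In one of the subspaces $W(\Gamma,m)$ choose
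\[
a=(1,1,2),\qquad a'=(3,1,4),\qquad a''=(1,1,5).
\]

Consider any subspace $W(\Gamma',m')$ with $|\Gamma'|\le3$ that contains these points. In it, non-collinear points with the same pair of indices are twins. The points $a,a'$ are non-collinear and are distinguished by $a''$, so they have disjoint pairs of indices. The points moved by both of the commuting involutions $\tau_a,\tau_{a'}$ have one index in each pair, and they form $|\Gamma'|$ orbits under $\langle\tau_a,\tau_{a'}\rangle$. Hence $(1-\tau_a)(1-\tau_{a'})$ has rank at most $3$ on the span of this subspace. Every finite subset of $\Pi$ lies in such a subspace, so
\[
\dim\bigl(\mathcal H_a(\half)\cap\mathcal H_{a'}(\half)\bigr)\le3 .
\]
But $a,a'$ are orthogonal primitive idempotents of $\mathcal H_{I'}(C)$ for some finite $I'\subset I$, and there their common Peirce $\frac12$-space has dimension $\dim C=4$. This contradiction proves (B). \qed

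\subsection{Algebras with a nondegenerate form}
For these algebras Theorem~\ref{th1} gives a complete criterion.

\begin{corollary}\label{cor:semisimple}
Let $A$ be an algebra of Jordan type with $A^\perp=0$. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ satisfies a nontrivial identity;
\item[(ii)] $A$ satisfies a nontrivial identity in one variable;
\item[(iii)] $A$ is a direct sum of a Jordan algebra and simple algebras of bounded dimension.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). The algebra $A$ is a direct sum of simple algebras, so (i) implies (iii) by Theorem~\ref{th1}. Finally, every algebra of dimension at most $N$ satisfies
\[
P(z)=\sum_{\sigma\in\Sym(N+1)}\sgn(\sigma)\,L_{z^{\sigma(1)}}\cdots L_{z^{\sigma(N+1)}}z^{N+2}=0,
\]
where $z^{k+1}=zz^k$. The monomials in this sum are distinct, since $\sigma$ is recovered by repeatedly removing the factor of smaller degree. So (iii) implies the nontrivial identity $(zz^3-z^2z^2)P(z)=0$.
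\end{proof}

\begin{remark}
For an arbitrary algebra of Jordan type with an identity, condition (iii) holds for $A/A^\perp$. The converse fails: the algebra in Theorem~\ref{th2}(B) has no identity, although its simple quotient is Jordan. We also note that the proof of Theorem~\ref{th2}(A) works in characteristic $3$, whereas the proof of Theorem~\ref{th1} uses $3\ne0$ in several places.
\end{remark}

\end{document}
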